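\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Centrally extended rationally factorized flows]{The Hamiltonian structure and the symmetries of centrally extended rationally factorized Lax type flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $(2+1)$-dimensional Lax type flows whose seed element is a ratio $F^{-1}Q$ of difference or differential operators. Their factorization theorem is proved in a corrected form, and an explicit local Poisson structure is constructed on the pairs $(F,Q)$. We prove that this structure is unique up to a constant factor, even among nonlocal formal ones. We also prove that the formal symmetries of any one nontrivial flow are exactly the factorized flows attached to the rational functions on the dispersion curve.
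\end{abstract}
\maketitle

\section{The basic operator algebras}

Let $\mathcal A$ be an algebra of complex functions of $(x,y)$, $2\pi$-periodic in both variables. Fix integers $n\ge1$ and $p$. Two realizations are treated together.
\begin{itemize}
\item[(T)] $\Lambda=T$ is the shift $x\mapsto x+\delta$, $p\ge1$ and $D=T^p-1$. Either $\mathcal A=C^\infty(\mathbb S^1\times\mathbb S^1)$ and $\delta/2\pi$ is real and Diophantine, or $\mathcal A=C^\infty(\mathbb S^1)[e^{ix},e^{-ix}]$ and $\delta/2\pi\in\mathbb C\setminus\mathbb Q$. The second choice allows imaginary shifts.
\item[($\partial$)] $\Lambda=\partial_x$, $p\ge2$, $D=p\,\partial_x$ and $\mathcal A=C^\infty(\mathbb S^1\times\mathbb S^1)$.
\end{itemize}
In each case $\mathcal A=\mathcal A_0\oplus D\mathcal A$, where $\mathcal A_0=\ker D$ consists of the functions independent of $x$.

Let $\mathcal G$ be the algebra of series $a=\sum_{j\ll\infty}a_j\Lambda^j$ over $\mathcal A$. Write $\res a$ for the coefficient of $T^0$, respectively $\partial_x^{-1}$, and put $\Tr a=\iint\res a\,dx\,dy$ and $(a,b)=\Tr(ab)$. The part of $a$ with $j\ge0$ is $a_+$, and $a_-=a-a_+$. Set $a_\circ=\res a$ in case (T) and $a_\circ=0$ in case ($\partial$). Then
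\begin{equation}\label{proj}
a_\oplus:=a_+-a_\circ,\qquad a_\ominus:=a_-+a_\circ\qquad\text{satisfy}\qquad (a_\oplus,b)=(a,b_-).
\end{equation}
The phase space $\mathcal M$ consists of the pairs
\[
F=\Lambda^n+\sum_{j=0}^{n-1}f_j\Lambda^j,\qquad Q=\Lambda^{n+p}+\sum_{j=0}^{n+p-1}q_j\Lambda^j,
\]
with $q_{n+p-1}=f_{n-1}$ in case ($\partial$). To such a pair we attach
\begin{equation}\label{ll}
l=F^{-1}Q,\qquad H=Q-F\partial_y,\qquad \tilde l=(Q+F_y)F^{-1},
\end{equation}
so that $H=F(l-\partial_y)=(\tilde l-\partial_y)F$.

We consider the following \textbf{problem}: \textit{lift the centrally extended Lax type flows of $l$ to $\mathcal M$, and find all Hamiltonian structures and all symmetries of the lifted flows.}

Without the variable $y$, the lift goes back to \cite{Kri,Di1}, and on the lattice to \cite{BCRR}. Dickey \cite{Di2} showed that it is Hamiltonian for a difference of two second Gelfand--Dickey brackets, see also \cite{BLX}. He left open the form of the first bracket on pairs; in other variables that bracket appears in \cite{OS,BLX}. A local bi-Hamiltonian structure for lattice operators with a first order denominator was found recently in \cite{QZ}.

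The central extension scheme is that of \cite{RS}, see also \cite{BS}, and it was combined with eigenfunction variables in \cite{PH,CS}. Vovk, Pukach, Hentosh and Prykarpatsky \cite{VPHP} stated a factorization theorem for the extended flows in case (T). For the flows without $y$ they proposed a Poisson operator containing the formal inverse $(1-\tilde l\otimes l^{-1})^{-1}$. Zakharov and Konopelchenko \cite{ZK} showed that the KP equation has no regular recursion operator. Our use of three-wave resonances comes from \cite{ZK,ZS}, and the symbol calculus is that of \cite{MN}.

Theorem \ref{fact} below repairs the factorization theorem of \cite{VPHP}, and Theorem \ref{poisson} gives a local Poisson structure for the extended flows. The main results are the two converses, Theorems \ref{sym} and \ref{unique}: every symmetry is a factorized flow, and there is no other Hamiltonian structure. They hold for all $n$ and $p$ as above. For nonlocal objects they are statements about formal series, and no convergence is claimed.

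\section{The centrally extended flows and their factorization}

Put $s=p$ in case (T) and $s=p-1$ in case ($\partial$). Both $l$ and $\tilde l$ have the form $\Lambda^p+O(\Lambda^{s-1})$. The next lemma is a version of the normal form of \cite{RS}.

\begin{lemma}\label{dress}
For any $l=\Lambda^p+O(\Lambda^{s-1})$ there are $\Phi=1+\sum_{j\ge1}\varphi_j\Lambda^{-j}$ and $\bar l=\Lambda^p+\sum_{j\ge1}\bar l_j\Lambda^{s-j}$, with $\bar l_j\in\mathcal A_0$, such that
\[
(l-\partial_y)\Phi=\Phi(\bar l-\partial_y).
\]
The operator $L=\Phi\Lambda\Phi^{-1}$ and the functionals $\gamma_k(l)=\Tr(\bar l\Lambda^k)$, $k\ge1$, do not depend on the choice of $\Phi$. Moreover $\nabla\gamma_k(l)=L^k$ and $[l-\partial_y,L^k]=0$.
\end{lemma}

\begin{proof}
The coefficient of $\Lambda^{s-j}$ in $l\Phi-\Phi_y=\Phi\bar l$ expresses $D\varphi_j-\bar l_j$ through $l$ and the unknowns of smaller index. This determines $\bar l_j$, and $\varphi_j$ up to $\mathcal A_0$.

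For a second solution, $c=\Phi^{-1}\Phi'$ satisfies $\bar lc-c_y=c\bar l'$. By induction $Dc_j\in\mathcal A_0$, so $c_j\in\mathcal A_0$. Hence $c$ commutes with $\Lambda$ and $\bar l'=\bar l-\partial_y\log c$, which leaves $L$ and $\gamma_k$ unchanged.

With $W=\Phi^{-1}\delta\Phi$ we have $\delta\bar l=\Phi^{-1}\delta l\,\Phi+[\bar l,W]-W_y$. Pairing with $\Lambda^k$ removes the last two terms, so $\delta\gamma_k=(L^k,\delta l)$. The last identity follows from $[\bar l-\partial_y,\Lambda]=0$.
\end{proof}

By \eqref{ll}, the operator $F\Phi\Lambda^{-n}$ dresses $\tilde l$ to the same $\bar l$. Therefore
\begin{equation}\label{dual}
\gamma_k(\tilde l)=\gamma_k(l),\qquad \nabla\gamma_k(\tilde l)=\tilde L^k,\qquad\text{where }\tilde L=FLF^{-1}.
\end{equation}

\begin{theorem}\label{fact}
Let $U=\nabla\gamma_k(l)_+$ and $\tilde U=\nabla\gamma_k(\tilde l)_+$. The equations
\begin{equation}\label{flow}
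\dot F=FU-\tilde UF,\qquad \dot Q=QU-\tilde UQ-FU_y
\end{equation}
define a vector field $K^{(k)}$ on $\mathcal M$. They imply
\begin{equation}\label{lax}
\dot l=[l-\partial_y,U],\qquad \dot{\tilde l}=[\tilde l-\partial_y,\tilde U].
\end{equation}
\end{theorem}

\begin{proof}
The system \eqref{flow} is the Manakov triple \cite{Man}
\begin{equation}\label{triple}
\dot H=HU-\tilde UH,
\end{equation}
and its right-hand sides are polynomial in $\Lambda$. Since $HL^k=\tilde L^kH$, we may replace $U,\tilde U$ by $-(L^k)_-,-(\tilde L^k)_-$. Hence $\dot F$ and $\dot Q$ have orders below $n$ and $n+p$. In case ($\partial$), both $\dot f_{n-1}$ and $\dot q_{n+p-1}$ equal $\res(\tilde L^k-L^k)$. Differentiating $l-\partial_y=F^{-1}H$ and $\tilde l-\partial_y=HF^{-1}$ gives \eqref{lax}.
\end{proof}

\subsection{Example}\label{counter}
In \cite[Theorem 2.3]{VPHP} the partner of $l$ is taken to be $QF^{-1}$, and $\gamma_k(F^{-1}Q)=\gamma_k(QF^{-1})$ is asserted. The term $F_y$ in \eqref{ll} cannot be dropped. Take $F=T+f$ and $Q=TF$, and write $f^\pm=T^{\pm1}f$. Then $\gamma_2(QF^{-1})=\gamma_2(T)=0$, while
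\[
\tilde l=T+f_yT^{-1}-f_yf^-T^{-2}+\cdots.
\]
In Lemma \ref{dress} for $\tilde l$ we may take $\varphi_1=\bar l_1=0$, and then $\bar l_3=D\varphi_3-\partial_y\varphi_2-f_yf^-$. For $f=\cos(x+y)$, formula \eqref{dual} gives
\[
\gamma_2(F^{-1}Q)=-\iint f_yf^-\,dx\,dy=2\pi^2\sin\delta\ne0 .
\]

\section{The Poisson structure on the space of factors}

We use functionals built from finitely many coefficients by products, shifts, derivatives, $D^{-1}$ and integrations. They include the $\gamma_k$. The linear $R$-bracket with the Maurer--Cartan cocycle \cite{RS,BS} assigns to a functional of $l$ with gradient $X$ the vector field
\begin{equation}\label{LP}
\dot l=[l-\partial_y,X_+]-[l-\partial_y,X]_\oplus .
\end{equation}
For a functional $\alpha$ on $\mathcal M$ write $\delta\alpha=(A,\delta F)+(B,\delta Q)$, and define $\Pi(A,B)=(\dot F,\dot Q)$ by
\begin{equation}\label{Pi}
\begin{split}
\dot F&=F(BF)_+-(FB)_+F,\\
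\dot Q&=Q(BF)_+-(FB)_+Q+F(AF+BQ)_\oplus-(FA+QB)_\oplus F-F\,\partial_y(BF)_\circ .
\end{split}
\end{equation}
Let $\{\alpha,\beta\}$ be the derivative of $\beta$ along this field. The operator $\Pi$ is local, and its coefficients have degree at most two in the fields.

\begin{theorem}\label{poisson}
The operator $\Pi$ is a Poisson structure on $\mathcal M$. Both $(F,Q)\mapsto l$ and $(F,Q)\mapsto\tilde l$ are Poisson maps to the structure \eqref{LP}. The field $K^{(k)}$ is Hamiltonian with Hamiltonian $\gamma_k(l)$, and all these fields commute.
\end{theorem}

\begin{proof}
\emph{Tangency.} Allow for the moment negative powers of $\Lambda$ in the monic series $F$ and $Q$. The terms of \eqref{Pi} other than the last cancel when the projections are omitted. Hence
\begin{equation}\label{Pi2}
\begin{split}
\dot F&=(FB)_-F-F(BF)_-,\\
\dot Q&=(FB)_-Q-Q(BF)_-+(FA+QB)_\ominus F-F(AF+BQ)_\ominus-F\,\partial_y(BF)_\circ .
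\end{split}
\end{equation}
So the orders of $\dot F$ and $\dot Q$ are below $n$ and $n+p$. In case ($\partial$), $\dot f_{n-1}=\dot q_{n+p-1}=\res[F,B]$. By \eqref{Pi}, $\dot F$ and $\dot Q$ are polynomial when $F$ and $Q$ are. Thus the field is tangent to the enlarged space and to $\mathcal M$, for all $A,B\in\mathcal G$.

\emph{Skew-symmetry.} On the enlarged space $(F,l)$ are coordinates. We have $\delta\alpha=(Z,\delta F)+(X,\delta l)$ with $X=BF$ and $Z=A+lB$. Write $\tilde X=FXF^{-1}$. Using $\dot Q=\dot Fl+F\dot l$, one finds that \eqref{Pi} is equivalent to
\begin{equation}\label{Fl}
\begin{split}
\dot F&=\rho_XF:=FX_+-\tilde X_+F,\\
\dot l&=[l-\partial_y,X_+]-[l-\partial_y,X]_\oplus+(ZF)_\oplus-F^{-1}(FZ)_\oplus F .
\end{split}
\end{equation}
Let $(Z',X')$ be the gradient of $\beta$, and put $[X,X']_R=[X_+,X'_+]-[X_-,X'_-]$. Then \eqref{proj} gives
\begin{multline*}
\{\alpha,\beta\}=(l,[X,X']_R)+(X_+,\partial_yX'_+)-(X_-,\partial_yX'_-)\\
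+(Z',\rho_XF)-(Z,\rho_{X'}F).
\end{multline*}
This is skew-symmetric. Together with tangency, it shows that the bracket does not depend on the representatives of the gradients.

\emph{The Jacobi identity.} Second derivatives cancel in the Jacobi sum, so it suffices to test the linear functionals $(X,l)$ and $(Z,F)$. Three functionals of $l$ give the Jacobi identity of a central extension of $\mathcal G_+\oplus\mathcal G_-^{\rm op}$. If at least two are functionals of $F$, every term vanishes.

The remaining case says that $\rho$ is an action of $(\mathcal G,[\,,]_R)$; it is the dressing action of \cite{STS}. To check this, note that the derivative of $\tilde X'$ along $\rho_X$ is $F[X_+,X']F^{-1}-[\tilde X_+,\tilde X']$, and that
\[
[X_+,X']+[X,X'_+]=[X,X']+[X,X']_R.
\]
Therefore
\begin{align*}
[\rho_X,\rho_{X'}]F&=F[X_+,X'_+]-\big(F[X,X']_RF^{-1}-[\tilde X,\tilde X']_R\big)_+F-[\tilde X_+,\tilde X'_+]F\\
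&=\rho_{[X,X']_R}F .
\end{align*}

\emph{The two maps.} For a functional of $l$ we have $Z=0$, and \eqref{Fl} gives \eqref{LP}. For a functional of $\tilde l$ with gradient $\tilde X$ we have $X=F^{-1}\tilde XF$ and $FZ=[\tilde l-\partial_y,\tilde X]$, so $ZF=[l-\partial_y,X]$. Substituting \eqref{Fl} into the derivative of $\tilde l-\partial_y=F(l-\partial_y)F^{-1}$ gives \eqref{LP} for $\tilde l$ and $\tilde X$.

\emph{The flows.} For $\alpha=\gamma_k(l)$ we have $Z=0$ and $X=L^k$, and \eqref{Fl} becomes \eqref{flow}. Finally
\[
\{\gamma_j,\gamma_k\}=\big(L^k,[l-\partial_y,(L^j)_+]\big)=-\big([l-\partial_y,L^k],(L^j)_+\big)=0. \qedhere
\]
\end{proof}

\begin{remark}\label{pencil}
The proof that $\Pi$ is Poisson also applies to monic differential pairs independent of $y$, with any $p\ge1$ and no condition on $q_{n+p-1}$. There $\Pi$ is the first structure asked for in \cite{Di1,Di2}. The structure of \cite{Di2} is $\Pi^{(2)}(A,B)=(-\mathcal J_FA,\mathcal J_QB)$, where $\mathcal J_Ga=G(aG)_+-(Ga)_+G$. Under $Q\mapsto Q+cF$ it pulls back to
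\[
\big(-\mathcal J_F(A-cB),\ \mathcal J_{Q+cF}B+c\,\mathcal J_F(A-cB)\big)=(\Pi^{(2)}+c\,\Pi)(A,B).
\]
So these two local structures are compatible. Theorem \ref{unique} shows that only $\Pi$ survives the central extension.
\end{remark}

\section{The linearization of the flows and their symmetries}

From now on $K=K^{(k)}$ is one fixed flow, with $k\ge1$ in case (T) and $k\ge2$ in case ($\partial$). The excluded flow is the translation in $x$.

We expand about a constant pair $(F_0,Q_0)\in\mathcal M$. It is assumed \emph{generic} in the following sense.
\begin{itemize}
\item The roots $\zeta_1,\dots,\zeta_n$ of $F_0$ are simple and are not roots of $Q_0$.
\item In case (T), $\zeta_i\neq0$, and $\zeta_i/\zeta_j$ is not a root of unity for $i\ne j$.
\item In case ($\partial$), $\zeta_i+\zeta_j\ne0$ for all $i,j$.
\end{itemize}

Let $\Gamma$ be the group $\mathbb C^*\times\mathbb C$ in case (T) and $\mathbb C^2$ in case ($\partial$), written additively. For $P=(z,w)\in\Gamma$ let $e_P$ be the formal exponential with $\Lambda e_P=ze_P$, $\partial_ye_P=we_P$ and $e_Pe_{P'}=e_{P+P'}$. Wave vectors are written $\kappa=(\xi,\eta)\in\Gamma$. Thus $P'=P+\kappa$ has first component $z'=\xi z$, respectively $z'=z+\xi$. Put
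\[
h(P)=Q_0(z)-wF_0(z),\qquad \ell=Q_0/F_0 .
\]
The \emph{dispersion curve} $C=\{h=0\}\subset\Gamma$ is the graph $w=\ell(z)$.

Let $E$ be the space of constant tangent vectors to $\mathcal M$, identified with the polynomials $v(P)=\delta Q(z)-w\,\delta F(z)$. It contains $v=1$, and its dimension is $N=2n+s$. We write $V=H-H_0$ and $\kappa_I=\sum_{i\in I}\kappa_i$.

A \emph{formal vector field} is a series $Y=\sum_{m\ge1}Y_m(V,\dots,V)/m!$ with symmetric multilinear terms. The term $Y_m$ sends $e_{\kappa_1}v_1,\dots,e_{\kappa_m}v_m$ to $e_{\kappa_1+\dots+\kappa_m}$ times an element of $E$, called its \emph{symbol}. A \emph{formal operator} $\sum_{m\ge0}\mathcal R_m(V,\dots,V;\,\cdot\,)/m!$ has one more argument, taken in $E$ or $E^*$. A series is \emph{admissible} if every symbol is rational in the wave vectors, with a denominator that is a product of polynomials $d(\kappa_I)$, each depending on one partial sum.

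This class is closed under composition, differentiation along admissible fields and adjoints. It is also closed under inversion of operators whose leading symbol is invertible. So it contains all local operators and the nonlocal ones obtained from them by these operations.

The fields $K^{(j)}$ are admissible. Indeed, consider Fourier modes for which no partial sum has zero $x$-frequency. On them the recursion of Lemma \ref{dress} leaves $\bar l$ unchanged and only divides by the symbol of $D$ at the $\kappa_I$. Such modes are Zariski dense in $\Gamma^m$. Hence the identities of Sections 2 and 3 between vector fields and operators hold for the symbols.

For $\kappa\in\Gamma$ put $C_\kappa=\{P\in C:\ P'=P+\kappa\in C\}$. The \emph{frequencies at $\kappa$} are the numbers $\omega(P,P')=z^k-z'^k$ with $P\in C_\kappa$.

\begin{lemma}\label{modes}
For generic wave vectors the following hold.
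\begin{enumerate}
\item[(a)] $C_\kappa$ has $N$ points, and $v\mapsto(v(P))_{P\in C_\kappa}$ is an isomorphism $E\to\mathbb C^N$.
\item[(b)] The $N$ frequencies at $\kappa$ are distinct.
\item[(c)] For $m\ge2$, no frequency at $\kappa_1+\dots+\kappa_m$ equals $\omega_1+\dots+\omega_m$, where $\omega_i$ is a frequency at $\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a generic $\xi$. The function $r(z)=\ell(z')-\ell(z)$ has $2n$ simple finite poles, at $z=\zeta_i$ and $z'=\zeta_i$, and a pole of order $s$ at infinity. So its degree is $N$, and $C_\kappa$, which is given by $r(z)=\eta$, has $N$ points for generic $\eta$.

On $C$ we have $F_0v=F_0\,\delta Q-Q_0\,\delta F$, a polynomial in $z$ of degree less than $N$. If $v$ vanishes on $C_\kappa$, this polynomial is zero. Then $F_0$ divides $\delta F$, and so $v=0$.

(b) As $\eta\to\infty$, the points of $C_\kappa$ tend to the poles of $r$. The nonconstant polynomial $z^k-z'^k$ takes at $\zeta_1$ a value different from its values at the other poles. In case (T) these values are
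\[
\zeta_j^k(1-\xi^k)\quad\text{and}\quad\zeta_j^k(\xi^{-k}-1).
\]
In case ($\partial$) they are
\[
\zeta_j^k-(\zeta_j+\xi)^k\quad\text{and}\quad(\zeta_j-\xi)^k-\zeta_j^k,
\]
and one compares the coefficients of $\xi^k$ and $\xi^{k-1}$. In both cases the genericity of $F_0$ gives the claim.

So the characteristic polynomial of $z^k-z'^k$ in the field extension $\mathbb C(z)/\mathbb C(r)$ has a simple root. It is a power of the minimal polynomial, hence all its roots are simple.

(c) The frequencies are algebraic functions of $\kappa$. Suppose the equality holds on an open set for some local branches. Differentiate it in $\kappa_1$ and in $\kappa_2$. It follows that one branch is affine in $(\theta(\xi),\eta)$, where $\theta=\log$ in case (T) and $\theta=\mathrm{id}$ in case ($\partial$). Since $z,z'$ are local coordinates for $\kappa$, we get
\[
kz^{k-1}=c_1\theta'(z)+c_2\ell'(z)
\]
with constant $c_1,c_2$. The pole at $\zeta_1$ forces $c_2=0$, and then the identity is impossible.
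\end{proof}

Take generic $\kappa_1,\dots,\kappa_m$ and commuting variables with $\epsilon_i^2=0$. Put $[m]=\{1,\dots,m\}$ and $\epsilon_I=\prod_{i\in I}\epsilon_i$. On the finite-dimensional \emph{test space}
\begin{equation}\label{test}
V=\sum_{\emptyset\ne I\subseteq[m]}\epsilon_Ie_{\kappa_I}v_I,\qquad v_I\in E,
\end{equation}
an admissible field becomes a polynomial vector field. These restrictions determine it, and they respect commutators.

We call an admissible field \emph{factorized with exponent} $\phi\in\mathbb C(z)$ if on every test space it has the form \eqref{triple}, equivalently \eqref{flow}, with
\[
U=\phi(\Lambda)+\sum_{I\ne\emptyset}\epsilon_Ie_{\kappa_I}U_I(\Lambda),\qquad
\tilde U=\phi(\Lambda)+\sum_{I\ne\emptyset}\epsilon_Ie_{\kappa_I}\tilde U_I(\Lambda).
\]
Here $U_I$ and $\tilde U_I$ are rational functions whose poles lie in a finite set depending only on $\xi_1,\dots,\xi_m$. For example, $K^{(j)}$ is factorized with exponent $z^j$.

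Let $P\in C_{\kappa_{[m]}}$ and $P'=P+\kappa_{[m]}$. For proper nonempty $I$ we have $h(P+\kappa_I)\ne0$. So there are a unique $\psi=e_P(1+\sum_I\psi_I\epsilon_Ie_{\kappa_I})$, the sum being over such $I$, and a unique number $\sigma_P$ with
\begin{equation}\label{born}
H\psi=\sigma_P\,\epsilon_{[m]}e_{P'} .
\end{equation}
This $\sigma_P$ is the Born scattering amplitude. It equals $v_{[m]}(P)$ plus a polynomial in the other $v_I$. By Lemma \ref{modes}(a), the amplitudes of all nonempty subsets of $[m]$ form a triangular system of polynomial coordinates on \eqref{test}.

\begin{proposition}\label{linear}
Along a factorized field with exponent $\phi$,
\begin{equation}\label{lin}
\dot\sigma_P=(\phi(z)-\phi(z'))\,\sigma_P .
\end{equation}
Hence all factorized fields commute, and each is determined by its exponent modulo constants.
\end{proposition}

\begin{proof}
For fixed $\xi_1,\dots,\xi_m$ the coordinate $z$ of $P$ is still generic, so $U$ and $\tilde U$ can be applied to $\psi$ and $H\psi$. Put $\varphi=\dot\psi+U\psi-\phi(z)\psi$. Differentiating \eqref{born} gives
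\[
H\varphi=\big(\dot\sigma_P+(\phi(z')-\phi(z))\sigma_P\big)\epsilon_{[m]}e_{P'} .
\]
The function $\varphi$ has no term free of the $\epsilon_i$. By induction on $|I|$, its $\epsilon_I$-term vanishes for every proper $I$, because $h(P+\kappa_I)\neq0$. Its remaining term is annihilated by $H$, because $h(P')=0$. So $H\varphi=0$, which is \eqref{lin}. Thus all factorized fields are diagonal in the same coordinates.
\end{proof}

\begin{proposition}\label{exist}
Every $\phi\in\mathbb C(z)$ is the exponent of a factorized field $Y_\phi$.
\end{proposition}

\begin{proof}
We expand a squared eigenfunction flow, in the sense of \cite{Oe}, in its spectral parameter. Let $P_1=(\lambda,\ell(\lambda))$ be a generic point of $C$. On \eqref{test}, solve
\[
H\psi=0,\qquad H^*\chi=Q^*\chi+\partial_y(F^*\chi)=0,
\]
with $\psi=e_{P_1}(1+\cdots)$ and $\chi=e_{-P_1}(1+\cdots)$. The coefficients are rational in $\lambda$, and only the factors $h(P_1\pm\kappa_I)$ are inverted.

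Let $J=(1-T^{-1})^{-1}$, respectively $J=\partial_x^{-1}$. For an operator $G$ polynomial in $\Lambda$ and functions $a,b$,
\[
(GaJb)_\ominus=G(a)Jb,\qquad (aJbG)_\ominus=aJG^*(b).
\]
Apply $\Pi$ to $A=-\psi_yJ\chi$ and $B=\psi J\chi$. The result takes values in $E$, since the tangency argument in Theorem \ref{poisson} is purely algebraic. The equations for $\psi$ and $\chi$ give
\[
(FA+QB)_\ominus=0,\qquad (AF+BQ)_\ominus=-\partial_y(BF)_\ominus .
\]
So \eqref{Pi2} takes the form \eqref{flow} with
\[
U=-\psi J_-F^*(\chi),\qquad \tilde U=-F(\psi)J_-\chi .
\]
At $V=0$ both operators equal $-\lambda F_0(\lambda)/(\Lambda-\lambda)$ in case (T), and $-F_0(\lambda)/(\Lambda-\lambda)$ in case ($\partial$). After rescaling we obtain a factorized field with exponent $1/(z-\lambda)$, whose symbols are rational in $\lambda$.

Expand it in a Laurent series at any $\lambda=c\in\mathbb C$. The leading coefficient of $h(P_1\pm\kappa_I)$ depends on $\kappa_I$ alone, so the coefficients of the expansion are admissible. The poles of $U_I,\tilde U_I$ still depend only on the $\xi_i$. The coefficient of $(\lambda-c)^j$, $j\ge0$, is therefore factorized with exponent $(z-c)^{-j-1}$. With the fields $K^{(j)}$, partial fractions now give every $\phi$.
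\end{proof}

For the converse we need the quadratic part of $K$. By \eqref{lin} with $m=1$,
\[
(K_1v)(P)=\omega(P,P')\,v(P).
\]
For $m=2$, equation \eqref{born} gives $\sigma_P=v_{\{1,2\}}(P)-\beta_P(v_1,v_2)$, where
\begin{equation}\label{beta}
\beta_P(v_1,v_2)=\frac{v_2(P+\kappa_1)\,v_1(P)}{h(P+\kappa_1)}+\frac{v_1(P+\kappa_2)\,v_2(P)}{h(P+\kappa_2)} .
\end{equation}
If $K_1v_i=\omega_iv_i$, then \eqref{lin} yields
\begin{equation}\label{K2}
K_2(v_1,v_2)(P)=\Delta\,\beta_P(v_1,v_2),\qquad \Delta=\omega_1+\omega_2-\omega(P,P'),
\end{equation}
and $\Delta\ne0$ by Lemma \ref{modes}(c).

Consider the variety of triples $(P,\kappa_1,\kappa_2)$ such that $P$ and $P'=P+\kappa_1+\kappa_2$ lie on $C$. It is isomorphic to $C\times C\times\Gamma$. Let $\mathcal O$ be the ring of rational functions on it with denominators of the form $d_1(\kappa_1)d_2(\kappa_2)d_3(\kappa_1+\kappa_2)$.

\begin{lemma}\label{pole}
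Suppose that $N_1$, $N_2$ and $N_1/h(P+\kappa_1)+N_2/h(P+\kappa_2)$ belong to $\mathcal O$. Then $N_i$ vanishes on the subvariety $P+\kappa_i\in C$, for $i=1,2$.
\end{lemma}

\begin{proof}
The subvariety $S:=P+\kappa_1\in C$ is $C^3$, with coordinates $(P,S,P')$. On it each of $\kappa_1=S-P$, $\kappa_2=P'-S$ and $\kappa_1+\kappa_2=P'-P$ takes generic values in $\Gamma$, by Lemma \ref{modes}(a). So the elements of $\mathcal O$ can be restricted to it. The function $h(P+\kappa_2)$ does not vanish identically there, since $C_{\kappa_2}$ is finite while $P$ is independent of $\kappa_2$. Multiply the sum by $h(P+\kappa_1)$ and restrict. The case $i=2$ is symmetric.
\end{proof}

\begin{theorem}\label{sym}
An admissible vector field commutes with $K$ if and only if it equals $Y_\phi$ for some $\phi\in\mathbb C(z)$. Thus the admissible symmetries of $K$ form an abelian Lie algebra isomorphic to $\mathbb C(z)/\mathbb C$, and each of them is a factorized Lax type flow.
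\end{theorem}

\begin{proof}
Each $Y_\phi$ commutes with $K$ by Proposition \ref{linear}. Conversely, let $[K,Y]=0$. Then $Y_1$ commutes with $K_1$, so Lemma \ref{modes}(a),(b) gives
\[
(Y_1v)(P)=g(P,P')\,v(P).
\]
Taking $v=1$ shows that $g$ is rational on $C\times C$.

The quadratic part of $[K,Y]=0$ is
\begin{multline*}
K_1Y_2(v_1,v_2)+K_2(Y_1v_1,v_2)+K_2(v_1,Y_1v_2)\\
=Y_1K_2(v_1,v_2)+Y_2(K_1v_1,v_2)+Y_2(v_1,K_1v_2).
\end{multline*}
Take eigenvectors $v_i$ of $K_1$, evaluate at $P$, use \eqref{K2} and divide by $\Delta$. We obtain
\[
Y_2(v_1,v_2)(P)=\beta_P(Y_1v_1,v_2)+\beta_P(v_1,Y_1v_2)-g(P,P')\,\beta_P(v_1,v_2).
\]
By bilinearity this holds for all $v_1,v_2$. For $v_1=v_2=1$ the left-hand side lies in $\mathcal O$, and Lemma \ref{pole} gives
\[
g(P,S)+g(S,P')=g(P,P')\qquad\text{on }C^3 .
\]
Hence $g(P,P')=\phi(z)-\phi(z')$, where $\phi=g(\,\cdot\,,S_0)$ for a generic $S_0\in C$.

The field $Y-Y_\phi$ commutes with $K$ and has no linear part. Let $W_m$, $m\ge2$, be its lowest nonzero term. On eigenvectors of $K_1$ it satisfies
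\begin{equation}\label{lowest}
\big(\omega(P,P')-\omega_1-\dots-\omega_m\big)\,W_m(v_1,\dots,v_m)(P)=0 .
\end{equation}
By Lemma \ref{modes} this forces $W_m=0$, a contradiction. So $Y=Y_\phi$.
\end{proof}

The flows of Theorem \ref{fact} are singled out by the simple form of their nonlocality.

\begin{proposition}
Let $n\ge2$, and let $Y$ be an admissible symmetry of $K$ whose linear symbol is regular wherever the symbol of $D$ is nonzero. Then $Y$ is a linear combination of the $K^{(j)}$ and the translation in $y$.
\end{proposition}

\begin{proof}
Write $Y=Y_\phi$. The number $\phi(z)-\phi(z')$ is an eigenvalue of $Y_1$ at $\kappa=P'-P$. So it stays bounded when $\kappa$ tends to a regular point of $Y_1$. Fixing a generic $P'$ shows that $\phi$ has no pole on $C$. In case (T), letting $z\to0$ with $z'=\xi z$ excludes a pole at $0$.

Near $\zeta_i$ write $\phi=\phi_i(w)+O(1)$, where $w=\ell(z)$ and $\phi_i$ is a polynomial without constant term. Let $z\to\zeta_i$ and $z'\to\zeta_j$, $j\neq i$, with $\eta$ fixed. Then $\phi_i(w)-\phi_j(w+\eta)$ is bounded for every $\eta$. Hence $\phi_i(w)=cw$ with one constant $c$ for all $i$, and $\phi-c\ell$ is a polynomial. The translation in $y$ has linear symbol $\eta$, so it is $Y_{-\ell}$.
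\end{proof}

\section{The uniqueness of the Hamiltonian structure}

Let a dot denote the derivative along $K$, and let $K'$ be the Fr\'echet derivative. An operator $\mathcal R$ on vectors is a \emph{recursion operator}, and an operator $\Theta$ from covectors to vectors is \emph{invariant}, if respectively
\begin{equation}\label{inv}
\dot{\mathcal R}=K'\mathcal R-\mathcal RK',\qquad \dot\Theta=K'\Theta+\Theta K'^* .
\end{equation}
A Poisson operator for which $K$ is Hamiltonian is invariant, by the Jacobi identity. In particular $\Pi$ is invariant.

\begin{lemma}\label{invert}
The leading symbol $\Pi_0(\kappa):E^*\to E$ is invertible for generic $\kappa$.
\end{lemma}

\begin{proof}
In this proof $F,Q$ stand for $F_0(z),Q_0(z)$, and $\hat F,\hat Q$ for $F_0(z'),Q_0(z')$. Apply \eqref{Pi} to the covector $(e_\kappa A(\Lambda),e_\kappa B(\Lambda))$, and call the result $e_\kappa v$. At $P\in C_\kappa$ we have $Q=wF$ and $\hat Q=(w+\eta)\hat F$. Therefore
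\[
v(P)=\hat F\,(AF+BQ+\eta BF)_\oplus-F\,(\hat FA+\hat QB)_\oplus ,
\]
where the projections are applied to series in $z^{-1}$ before evaluation.

Fix $P_1=(z_1,w_1)\in C_\kappa$. Take $B=z/(z-z_1)$ in case (T), $B=1/(z-z_1)$ in case ($\partial$), and $A=-(w_1+\eta)B$. The two brackets become $B(Q-w_1F)$ and $B(\hat Q-(w_1+\eta)\hat F)$. Both are polynomials fixed by $\oplus$. So $v(P)$ is the value of the polynomial
\[
-B\,(F\hat Q-\hat FQ-\eta F\hat F).
\]
The polynomial in parentheses has simple roots, which are the $z$-coordinates of the points of $C_\kappa$. Thus $v$ vanishes at every point of $C_\kappa$ except $P_1$, and $v(P_1)\ne0$. By Lemma \ref{modes}(a), these vectors span $E$.
\end{proof}

\begin{theorem}\label{unique}
Let $K$ be any flow \eqref{flow} other than the translation in $x$.
\begin{enumerate}
\item[(a)] Every admissible recursion operator of $K$ is a constant multiple of the identity.
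\item[(b)] Every admissible invariant operator $\Theta$ is a constant multiple of $\Pi$.
\item[(c)] Let $\Theta$ be a local Poisson operator on $\mathcal M$, polynomial in $\partial_y$ and in $T^{\pm1}$, respectively $\partial_x$. Let its coefficients be polynomial in the fields and their shifts and derivatives, without explicit $x$ and $y$. If $K$ is Hamiltonian for $\Theta$, then $\Theta$ is a constant multiple of $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{inv}, $\mathcal R_0$ commutes with $K_1$. Hence $(\mathcal R_0v)(P)=f(P,P')v(P)$, with $f$ rational on $C\times C$. The part of \eqref{inv} linear in $V$ is
\begin{multline*}
\mathcal R_1(K_1v_1;v_2)+\mathcal R_1(v_1;K_1v_2)-K_1\mathcal R_1(v_1;v_2)\\
=K_2(v_1,\mathcal R_0v_2)-\mathcal R_0K_2(v_1,v_2).
\end{multline*}
Take eigenvectors, use \eqref{K2} and divide by $\Delta$. By bilinearity, for all $v_1,v_2$,
\[
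\mathcal R_1(v_1;v_2)(P)=\beta_P(v_1,\mathcal R_0v_2)-f(P,P')\,\beta_P(v_1,v_2).
\]
For $v_1=v_2=1$ the two numerators in \eqref{beta} become
\[
N_1=(\mathcal R_0(\kappa_2)1)(P+\kappa_1)-f(P,P'),\qquad N_2=(\mathcal R_0(\kappa_2)1)(P)-f(P,P').
\]
Lemma \ref{pole} gives $f(S,P')=f(P,P')$ and $f(P,S)=f(P,P')$ on $C^3$. So $f$ is constant.

The recursion operator $\mathcal R-f$ has no term of degree zero. Its lowest nonzero term would have at least two arguments and would satisfy \eqref{lowest}. This is impossible by Lemma \ref{modes}, so $\mathcal R=f$.

(b) By Lemma \ref{invert}, $\Pi$ has an admissible inverse. By \eqref{inv}, $\Theta\Pi^{-1}$ is a recursion operator, and (a) applies.

(c) Expand $\Theta$ about a generic constant pair. Its symbols are polynomial, so it is admissible. It is invariant on $\mathcal M$, and by the density of Fourier modes noted in Section 4 it is invariant as a formal operator. By (b) its symbols are those of $c\,\Pi$. A local polynomial operator is determined by its symbols.
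\end{proof}

\begin{remark}
Part (b) assumes neither skew-symmetry, nor the Jacobi identity, nor compatibility with $\Pi$. So for the extended flows the question of \cite{Di1} about a bi-Hamiltonian structure has a negative answer in the whole admissible class, in contrast with Remark \ref{pencil}. The bilocal operators of \cite{SF} act on functions of an additional variable and lie outside this class.
\end{remark}

\subsection{Example}
In case (T) with $n=p=1$, take $F=T+f$ and $Q=T^2+qT+r$. With $A=\delta\alpha/\delta f$ and $B=T^{-1}\,\delta\alpha/\delta q+\delta\alpha/\delta r$, formula \eqref{Pi} gives, in the variables $(f,q,r)$,
\[
\Pi=\begin{pmatrix}
0&f(T^{-1}-1)&0\\
(1-T)f&fT^{-1}-Tf-\partial_y&(1-T)r-\partial_yTf\\
0&r(T^{-1}-1)-f\partial_yT^{-1}&-f\partial_yf
\end{pmatrix}.
\]
Put $u=q^--f^-$ and $\tilde u=q-f^+$. The Hamiltonian $\iint(\tfrac12u^2+r-fu)\,dx\,dy$ generates the local system
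\begin{align*}
f_t&=f(u-\tilde u),\\
q_t&=r-r^++q(f^+-f)-(q-f)_y,\\
r_t&=r(u-\tilde u)-fu_y .
\end{align*}
This is \eqref{flow} with $U=T+u$ and $\tilde U=T+\tilde u$. It differs from $K^{(1)}$ only by a term containing the $x$-mean of $u$, so it has the same symbols. By Theorems \ref{sym} and \ref{unique}, its admissible symmetries are the fields $Y_\phi$, and the matrix above is its only Hamiltonian structure, local or admissible, up to a constant factor.

\end{document}
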